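# Uniqueness of algebraic Cartan subalgebras in Bernoulli crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Steinberg algebra of a Bernoulli shift has only one algebraic Cartan subalgebra, up to local conjugacy. This holds over every field and for every infinite finitely generated group without nontrivial finite normal subgroups, a condition that cannot be dropped. It extends to all strongly irreducible subshifts of finite type. So the algebra alone, with no distinguished subalgebra or grading, determines the groupoid up to equivalence among effective twisted ample groupoids. We deduce that the algebra of a Bernoulli shift remembers the acting group, and that for one-ended groups it remembers the action.

## 1. Introduction

In this paper we show that a large family of Steinberg algebras remember their groupoids without the help of a distinguished subalgebra.

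Reconstruction theorems for ample groupoids take as input a pair of algebras [1, 7, 23]. Armstrong et al. [2] proved that algebraic Cartan pairs $(A,B)$ correspond exactly to discrete twists over effective ample Hausdorff groupoids. The groupoid and the twist are therefore invariants of the pair. To turn them into invariants of $A$, one must know how many Cartan subalgebras $A$ has. Armstrong et al. raise this uniqueness question in [2, Remarks 3.4(3)] and leave it open.

For von Neumann algebras the question has driven much of rigidity theory, with Bernoulli shifts as the central examples. Popa proved strong rigidity for Bernoulli actions of property (T) groups [20], and Ioana proved that these actions are W\*-superrigid [14]. Unique Cartan subalgebras were found by Ozawa and Popa [18], and by Popa and Vaes for all free ergodic probability-measure-preserving actions of nonabelian free groups [21]. Uniqueness for Bernoulli actions of all nonamenable groups is posed as a problem in [15]. For amenable groups the von Neumann algebra forgets the group altogether.

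We solve the algebraic version of this problem, for amenable and nonamenable groups alike. Let $K$ be any field, and let $\Gamma$ be an infinite finitely generated group with no nontrivial finite normal subgroup. Let $X$ be a full shift over $\Gamma$, or any strongly irreducible subshift of finite type, with more than one point. Put $D=C(X,K)$ and $A=D\rtimes\Gamma$. Our main theorem (Theorem 5.1) says that for every algebraic Cartan subalgebra $B$ of $A$ there are elements $v_j,v_j'\in A$ with

$$
\sum_{j=1}^k v_jv_j'=1,\qquad v_i'v_j=0\ \ (i\ne j),\qquad v_j'v_j\in D,\qquad B=\bigoplus_{j=1}^k v_jDv_j'.
$$

We call this *local conjugacy*. For Cartan subalgebras of II$_1$ factors, the corresponding notion is the same as unitary conjugacy [19, Theorem A.1].

It follows that every effective twisted groupoid model of $A$ is untwisted and equivalent to $\Gamma\ltimes X$. For full shifts, $A$ determines $\Gamma$, and if $\Gamma$ is one-ended then $A$ determines the action up to conjugacy. This also settles an isomorphism problem for group algebras: if $\operatorname{char}K\neq2$ and $K[\mathbb Z/2\wr\Gamma]\cong K[\mathbb Z/2\wr\Lambda]$ for some group $\Lambda$, then $\Lambda\cong\Gamma$. We assume nothing about units or idempotents of $K\Gamma$, so Gardam's counterexample to the unit conjecture [12] is covered.

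The difficulty is that elements of $B$ arise by conjugating with long words, and may spread a basis vector of an orbit representation over an arbitrarily large region. This really happens in the Leavitt algebra (Example 7.3). We rule it out by comparing two configurations that differ only near one site. An eigenprojection of $B$ can be carried in from far away, and it is the same for both configurations until it reaches that site. There the ideal structure of $A$ forces $B$ to notice the difference, and this confines the eigenprojection to a bounded region.

The theorem does not cover minimal actions, or quasi-Cartan subalgebras that are not maximal commutative. We also do not know whether local conjugacy can always be improved to conjugacy by one invertible element, although Corollary 6.3 does this in an important case.

### Related work

Recent extensions of [2], such as [6], also start from distinguished structure inside the algebra. Bilich and Dor-On [5] recover a shift of finite type from its Leavitt path algebra without the diagonal, but they use the grading. Uniqueness results are known for some C\*-algebras [17], for uniform Roe algebras [24], and for $L^p$-operator algebras with $p\neq2$ [8]. These rely on a norm.

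Studying a commutative subalgebra through its finite-rank projections is familiar from Roe algebras [24]. Comparing configurations along a path that avoids the sites where they differ is familiar from continuous cocycle superrigidity [9, 10]. We use the theorem of [9, 10] itself only in Corollary 6.3.

### Outline of the paper

In Section 2 we collect preliminaries on Cartan pairs, subshifts and orbit representations. In Section 3 we introduce the atoms of a Cartan subalgebra and show how a locally constant atom conjugates a piece of $D$ into $B$. In Section 4 we compare atoms at two configurations that differ near one site. In Section 5 we prove the uniqueness theorem, and in Section 6 we use it to recover groupoids, groups and actions. Section 7 gives examples that show the scope of the hypotheses.

## 2. Preliminaries

Throughout, $K$ is a field, algebras are unital $K$-algebras, and $C(Y,K)$ denotes the locally constant functions on $Y$.

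### 2.1. Algebraic Cartan pairs

Let $B$ be a commutative subalgebra of an algebra $A$, and write $I(B)$ for its set of idempotents. An element $t\in A$ is a *normaliser* of $B$ if there is $t^\dagger\in A$ with
$$tt^\dagger t=t,\qquad t^\dagger tt^\dagger=t^\dagger,\qquad tBt^\dagger\cup t^\dagger Bt\subseteq B.$$
We call $B$ an *algebraic Cartan subalgebra* if it is maximal commutative and spanned by $I(B)$, its normalisers span $A$, and there is a conditional expectation $P\colon A\to B$ that is faithful. Faithful means that for each $a\ne0$ there is a normaliser $t$ with $P(ta)\ne0$ [2, Definitions 3.1 and 3.3].

By [2, Theorem 6.6 and Propositions 4.8 and 7.1], such pairs are exactly the pairs $(A_K(H;\Sigma),C(H^{(0)},K))$, where $\Sigma$ is a discrete twist over an effective ample Hausdorff groupoid $H$ with compact unit space. The map $P$ is restriction to the unit space.

Part (a) of the next lemma is the usual Cuntz–Krieger uniqueness theorem (compare [3]).

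**Lemma 2.1.** *Let $B$ be an algebraic Cartan subalgebra of $A$.*

(a) *Every nonzero ideal of $A$ contains a nonzero idempotent of $B$.*

(b) *Let $J$ be the ideal generated by $q_1,\dots,q_k\in I(B)$. Every finite subset of $J$ has a two-sided identity in $I(B)\cap J$ that is a finite join of idempotents $tq_it^\dagger$, with each $t$ a normaliser.*

*Proof.* For (a), the ideal contains some $a$ with $P(a)\neq0$. The support of $a-P(a)$ is covered by finitely many compact open bisections $U_i\subseteq H\setminus H^{(0)}$. Since $H$ is effective, the units fixed by some $U_i$ form a closed nowhere dense set. So there is a nonempty clopen set $Q$ of units on which $P(a)$ is a constant $\lambda\ne0$ and for which every $QU_iQ$ is empty. Then $1_Qa1_Q=\lambda1_Q$.

For (b), the ideal $J$ is spanned by elements $sq_it$ with $s$ and $t$ normalisers. Such an element is fixed on the left by $sq_is^\dagger$ and on the right by $t^\dagger q_it$. ∎

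**Definition 2.2.** Let $B$ and $D$ be algebraic Cartan subalgebras of $A$. A *link* from $D$ to $B$ is a pair $(v,v')$ of elements of $A$ with
$$vv'v=v,\qquad v'vv'=v',\qquad vDv'\subseteq B,\qquad v'Bv\subseteq D.$$
We say that $B$ is *locally conjugate* to $D$ if there are links $(v_j,v_j')$, $1\le j\le k$, such that the idempotents $v_jv_j'$ are mutually orthogonal with sum $1$.

For any link, $f\mapsto vfv'$ is an isomorphism of $Dv'v$ onto $Bvv'$. So local conjugacy gives the decomposition displayed in the introduction.

**Lemma 2.3.** *Suppose that $(w_i,w_i')$ are finitely many links from $D$ to $B$, and that the idempotents $w_i'w_i$ generate $A$ as an ideal. Then $B$ is locally conjugate to $D$. In particular, local conjugacy is symmetric.*

*Proof.* The idempotents $q_i=w_iw_i'$ generate the same ideal. By Lemma 2.1(b), there are orthogonal $e_j\in I(B)$ with sum $1$ such that $e_j\le t_jq_{i(j)}t_j^\dagger$ for suitable normalisers $t_j$. Put $v_j=e_jt_jw_{i(j)}$ and $v_j'=w_{i(j)}'t_j^\dagger e_j$. These are links with $v_jv_j'=e_j$. For symmetry, apply this to the reversed links $(v_j',v_j)$. ∎

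### 2.2. Subshifts

Until the end of Section 6, $\Gamma$ is an infinite group with a finite symmetric generating set $S$ and no nontrivial finite normal subgroup. By Dietzmann's lemma [22, 14.5.7], every nontrivial element of finite order in $\Gamma$ then has infinitely many conjugates.

We use the right-invariant word metric $d(g,h)=|gh^{-1}|$. We write $\Gamma_r$ for the closed ball of radius $r$ about the identity $e$, so $\Gamma_rF$ is the $r$-neighbourhood of $F$.

For a finite set $\Omega$, the group acts on the *full shift* $\Omega^\Gamma$ by $(gx)(h)=x(hg)$. We fix a closed invariant set $X\subseteq\Omega^\Gamma$ with more than one point that is a *strongly irreducible subshift of finite type*. This means that there is $m\ge1$ with the following properties.

* **(FT)** If $x\in\Omega^\Gamma$ agrees on each ball $\Gamma_mg$ with some point of $X$, then $x\in X$.
* **(SI)** If $F_i\subseteq\Gamma$ are sets at pairwise distance greater than $m$, and $x_i\in X$, then some $x\in X$ agrees with $x_i$ on $F_i$ for all $i$.

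The usual form of (SI), for two finite sets, implies this one by induction and compactness. A *cylinder* is a set $[x]_r=\{y\in X: y|_{\Gamma_r}=x|_{\Gamma_r}\}$ with $x\in X$.

The following facts are known. Part (b) is related to Bernoulli disjointness [13], and the use of the local lemma follows [4].

**Lemma 2.4.**

(a) *The points with trivial stabiliser form a residual subset of $X$.*

(b) *There are a cylinder $U_*=[x_*]_c$ and a point $z\in X$ whose orbit misses $U_*$.*

*Proof.* At least two symbols occur in $X$.

For (a), fix $\gamma\ne e$ and a cylinder $[x]_r$. Either $\gamma$ has infinite order or it has infinitely many conjugates. In both cases there are $h\in\Gamma$ and $j\geq1$ such that $\{h\}$, $\{h\gamma^j\}$ and $\Gamma_r$ are at pairwise distance greater than $m$. By (SI), some $y\in[x]_r$ has $y(h)\neq y(h\gamma^j)$, and so $\gamma y\neq y$. Thus the fixed set of $\gamma$ is nowhere dense.

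For (b), let $N_0\subseteq\Gamma$ be maximal with pairwise distances greater than $m$. Label $N_0$ independently and uniformly with two symbols that occur in $X$. Every such labelling extends to a point of $X$ by (SI).

Fix $x_*\in X$ and $c>m$. Let $E_g$ be the event that the labelling agrees with $g^{-1}x_*$ on $N_0\cap\Gamma_cg$. This set has at least $|\Gamma_c|/|\Gamma_m|^2$ elements, so $E_g$ has probability at most $p=2^{-|\Gamma_c|/|\Gamma_m|^2}$. Each $E_g$ is independent of the family of all $E_h$ with $d(g,h)>2c$, which omits at most $|\Gamma_c|^2$ events. For large $c$ we have $4p|\Gamma_c|^2\le1$. The Lovász local lemma [11] and compactness then give a labelling that avoids every $E_g$. Let $z\in X$ extend it. ∎

### 2.3. Crossed products and orbit representations

From now on $D=C(X,K)$ and
$$A=D\rtimes\Gamma=\bigoplus_{g\in\Gamma}u_gD,\qquad u_gfu_g^{-1}=f\circ g^{-1}.$$
This is the Steinberg algebra of the transformation groupoid $\Gamma\ltimes X$. That groupoid is effective by Lemma 2.4(a), so $D$ is an algebraic Cartan subalgebra. We fix another algebraic Cartan subalgebra $B$ of $A$.

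Let $V$ be the vector space with basis $\{\delta_g:g\in\Gamma\}$. For $x\in X$, define a representation $\pi_x$ of $A$ on $V$ by
$$\pi_x(f)\delta_g=f(gx)\delta_g,\qquad \pi_x(u_h)\delta_g=\delta_{hg}.$$
These representations are jointly faithful, and each $\delta_g$ is cyclic for each of them.

All our operators are $\Gamma\times\Gamma$ matrices with finitely many nonzero entries in each row and column. The *support* of a matrix is the set of all $g$ for which the $g$th row or the $g$th column is nonzero.

Put $R_g\delta_h=\delta_{hg}$ and $M^g=R_gMR_g^{-1}$. Then $\operatorname{supp}M^g=(\operatorname{supp}M)g$, and
$$\pi_x(a)=\pi_{gx}(a)^g. \tag{2.1}$$

Every $a\in A$ has a *radius*: an integer $r$ such that, for all $x$, the $(g,h)$ entry of $\pi_x(a)$ vanishes when $d(g,h)>r$ and depends only on the restriction of $x$ to $\Gamma_rg\cap\Gamma_rh$. So each row and column of $\pi_x(a)$ is a locally constant function of $x$. Moreover,
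$$\operatorname{supp}\big(\pi_x(a)-\pi_{x'}(a)\big)\subseteq\Gamma_{n+r}\quad\text{if $x$ and $x'$ agree outside }\Gamma_n. \tag{2.2}$$

For a clopen set $U\subseteq X$, put $J_U=A1_UA$. Writing $a\in J_U$ as $\sum_i a_i1_Ua_i'$, we obtain an integer $r$ such that
$$\operatorname{supp}\pi_x(a)\subseteq\Gamma_r\{g:gx\in U\}\quad\text{for all }x\in X. \tag{2.3}$$

The next lemma is what allows $B$ to detect patterns.

**Lemma 2.5.** *Let $U\subseteq X$ be nonempty and clopen. There is a cylinder $W\subseteq\Gamma U$ with the following property. For each $r$ there is $b\in I(B)\cap J_U$ such that, for all $x\in W$, the rows and columns of $\pi_x(b)$ indexed by $\Gamma_r$ are those of the identity matrix.*

*Proof.* By Lemma 2.1(a), $J_U$ contains a nonzero $q\in I(B)$. By the same lemma applied to $D$, the ideal $AqA$ contains $1_W$ for some cylinder $W$. Since $1_W\in J_U$, we have $W\subseteq\Gamma U$ by (2.3).

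The ideal $AqA$ also contains $1_{gW}=u_g1_Wu_g^{-1}$ for every $g$. By Lemma 2.1(b), choose $b\in I(B)\cap AqA$ that is a two-sided identity for $\{1_{gW}:g\in\Gamma_r\}$. For $x\in W$ and $g\in\Gamma_r$, the matrix $\pi_x(1_{gW})$ is diagonal with $(g,g)$ entry $1$. The claim follows. ∎

## 3. Atoms of a Cartan subalgebra

In this section we introduce the eigenprojections of $B$ that we shall follow through the orbit representations.

We say that a net of matrices *converges* if each row and each column is eventually equal to that of the limit. Multiplication is continuous for this convergence. For a character $\chi\colon B\to K$, the set $I_\chi=\{q\in I(B):\chi(q)=1\}$ is directed downwards.

**Definition 3.1.** An *atom at $x$* is a nonzero finitely supported matrix $\varepsilon$ such that $\varepsilon=\lim_{q\in I_\chi}\pi_x(q)$ for some character $\chi$ of $B$. An atom is *common* to a set of points if it is an atom at each of them, possibly with different characters.

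For example, suppose that $q\in I(B)$ and that $\pi_x(q)$ is a finitely supported minimal idempotent of $\pi_x(B)$. Then $\pi_x(q)$ is an atom, because the net is eventually constant.

**Lemma 3.2.** *Let $\varepsilon$ be an atom at $x$ with character $\chi$.*

(a) *We have $\varepsilon^2=\varepsilon$, and $\pi_x(b)\varepsilon=\varepsilon\pi_x(b)=\chi(b)\varepsilon$ for all $b\in B$.*

(b) *Every other atom at $x$ is orthogonal to $\varepsilon$.*

(c) *If $t$ is a normaliser of $B$, then $\pi_x(t)\varepsilon\pi_x(t^\dagger)$ is either zero or an atom at $x$ of the same rank as $\varepsilon$. It has the same range as $\pi_x(t)\varepsilon$.*

(d) *If $x=gy$, then $\varepsilon^g$ is an atom at $y$.*

*Proof.* For (a), note that $bq=\chi(b)q$ for all sufficiently small $q\in I_\chi$.

For (b), atoms with the same character are equal. If $\varepsilon'$ has character $\chi'\ne\chi$, then $\chi(b)\varepsilon\varepsilon'=\varepsilon\pi_x(b)\varepsilon'=\chi'(b)\varepsilon\varepsilon'$ for all $b$, and so $\varepsilon\varepsilon'=0$.

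For (c), if $\chi(t^\dagger t)=0$ then $\pi_x(t)\varepsilon=0$. Otherwise $\chi'(b)=\chi(t^\dagger bt)$ defines a character, and $q\mapsto tqt^\dagger$ is an order isomorphism from $\{q\in I_\chi:q\le t^\dagger t\}$ onto $\{q\in I_{\chi'}:q\le tt^\dagger\}$. So $\pi_x(t)\varepsilon\pi_x(t^\dagger)=\lim_{q\in I_{\chi'}}\pi_x(q)$. The claims about rank and range follow from $\varepsilon\pi_x(t^\dagger t)=\varepsilon=\pi_x(t^\dagger t)\varepsilon$.

Part (d) follows from (2.1). ∎

We say that a set of atoms at $x$ *resolves* $\delta_g$ if $\delta_g$ lies in the sum of their ranges. In that case, by Lemma 3.2(b), every atom $\varepsilon$ at $x$ with $\varepsilon\delta_g\ne0$ belongs to the set. We call these the atoms *through* $g$. There are finitely many of them, they already resolve $\delta_g$, and their supports contain $g$.

**Definition 3.3.** A *stable atom at $x$* is a rank-one matrix that is an atom at every point of a residual subset of some neighbourhood of $x$. The point $x$ is *tame* if $V$ is the sum of the ranges of the stable atoms at $x$. We write $X_0$ for the set of tame points.

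**Lemma 3.4.** *The sum of the ranges of the stable atoms at $x$ is invariant under $\pi_x(A)$. So $x$ is tame as soon as this sum contains one basis vector $\delta_g$. The set $X_0$ is open and $\Gamma$-invariant.*

*Proof.* Let $\eta$ be a stable atom at $x$ and let $t$ be a normaliser. The matrices $\pi_y(t)\eta$ and $\pi_y(t)\eta\pi_y(t^\dagger)$ are constant for $y$ near $x$. By Lemma 3.2(c), the second is zero or a stable atom at $x$, and it has the same range as the first. Since normalisers span $A$, this proves invariance. Each $\delta_g$ is cyclic, which gives the second claim.

The set $X_0$ is open because finitely many stable atoms suffice to contain $\delta_e$, and these are stable at all nearby points. It is invariant by Lemma 3.2(d). ∎

We now pass from matrices back to elements of $A$. This is where we use directly that $B$ is maximal commutative.

**Lemma 3.5.** *Let $C\subseteq X$ be nonempty and clopen, and let $\eta$ be a finitely supported rank-one idempotent. Suppose that*

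(i) *$\eta$ commutes with $\pi_x(B)$ for all $x\in C$; and*

(ii) *$\eta^g\eta=0$ whenever $g\ne e$ and $C\cap g^{-1}C\ne\varnothing$.*

*Then there is a link $(v,v')$ from $D$ to $B$ with $v'v=1_C$, and $C\subseteq X_0$.*

*Proof.* Write $\eta=\xi\xi'$, where $\xi=(\xi_h)$ is a column, $\xi'=(\xi'_h)$ is a row, and $\xi'\xi=1$. Put
$$v=\sum_h\xi_hu_h1_C,\qquad v'=\sum_h\xi'_h1_Cu_h^{-1}.$$
The $h$th column of $\pi_x(v)$ is $1_C(hx)R_h\xi$, and the $h$th row of $\pi_x(v')$ is $1_C(hx)\xi'R_h^{-1}$. So the $(gh,h)$ entry of $\pi_x(v'v)$ is $1_C(ghx)1_C(hx)\,\xi'R_g^{-1}\xi$. By (ii), we obtain $v'v=1_C$.

For $b\in B$, define $\phi(b)\in D$ by $\phi(b)(x)=1_C(x)\,\xi'\pi_x(b)\xi$. By (i), for $x\in C$ both $\xi$ and $\xi'$ are eigenvectors of $\pi_x(b)$ with eigenvalue $\phi(b)(x)$. Together with (2.1), this gives
$$bv=v\phi(b),\qquad v'b=\phi(b)v'.$$
Hence $v'Bv\subseteq D$. Also, $vfv'$ commutes with $B$ for every $f\in D$, so $vDv'\subseteq B$ by maximality. Thus $(v,v')$ is a link.

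Suppose that $x\in C$ has trivial stabiliser, and put $\chi(b)=\phi(b)(x)$. The elements of $I_\chi$ below $vv'$ are the idempotents $v1_Qv'$, where $Q\subseteq C$ is a clopen neighbourhood of $x$. As $Q$ shrinks, $\pi_x(1_Q)$ converges to the matrix unit at $(e,e)$. So $\pi_x(v1_Qv')$ converges to $\eta$, and $\eta$ is an atom at $x$.

By Lemma 2.4(a), $\eta$ is therefore a stable atom at every $x\in C$. Since $\pi_x(v')\xi=\pi_x(v'v)\delta_e=\delta_e$, Lemma 3.4 shows that $x$ is tame. ∎

## 4. Changing a configuration near one site

This section contains the two main steps. The first lemma lets us carry common atoms of two configurations towards the place where the configurations differ, and shows that an atom has bounded support when it arrives. The second supplies common atoms to start from.

**Lemma 4.1.** *Let $U\subseteq X$ be nonempty and clopen. There are a cylinder $W\subseteq\Gamma U$ and positive integers $n$, $\rho$ and $\ell$ with the following properties.*

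(a) *Every $x\in X$ agrees outside $\Gamma_n$ with some $x'\in W$.*

(b) *Suppose that $x\in X$ and $x'\in W$ agree outside $\Gamma_n$, that $\Gamma_\ell x\cap U=\varnothing$, and that $\delta_g$ is resolved by atoms common to $x$ and $x'$. Then at least one of the following holds:*

* *some atom through $g$ is supported in $\Gamma_\rho$;*
* *$g\ne e$, and $\delta_{sg}$ is resolved by atoms common to $x$ and $x'$ for every $s\in S$.*

*Proof.* Let $W=[w]_{n_0}$ be as in Lemma 2.5, and put $n=n_0+m$. Then (a) follows from (SI).

Choose a finite set $\mathcal T$ of normalisers of $B$ whose span contains $\{u_s:s\in S\}$. Let $r_0$ be a radius for all $t$ and $t^\dagger$ with $t\in\mathcal T$, and put $F=\Gamma_{n+r_0}$.

By Lemma 2.5, choose $b\in I(B)\cap J_U$ such that, for all $x'\in W$, the matrix $\pi_{x'}(b)$ agrees with the identity in the rows and columns indexed by $F$. By (2.3), there is $\ell$ such that these rows and columns of $\pi_x(b)$ vanish whenever $\Gamma_\ell x\cap U=\varnothing$. Let $\rho$ be the sum of $n$ and a radius of $b$.

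Now let $x$, $x'$ and $g$ be as in (b). The atoms through $g$ are common to $x$ and $x'$.

Suppose first that one of them, $\varepsilon$, has support meeting $F$. This is automatic if $g=e$. Let $\chi$ and $\chi'$ be its characters at $x$ and $x'$. If $\varepsilon\delta_h\neq0$ for some $h\in F$, then
$$\chi(b)\varepsilon\delta_h=\varepsilon\pi_x(b)\delta_h=0,\qquad \chi'(b)\varepsilon\delta_h=\varepsilon\pi_{x'}(b)\delta_h=\varepsilon\delta_h.$$
So $\chi(b)=0$ and $\chi'(b)=1$. If instead $\varepsilon$ has a nonzero row indexed by $F$, multiplying on the left gives the same conclusion. Therefore $\Delta=\pi_{x'}(b)-\pi_x(b)$ satisfies
$$\Delta\varepsilon=\varepsilon=\varepsilon\Delta.$$
By (2.2), $\Delta$ is supported in $\Gamma_\rho$, and hence so is $\varepsilon$.

Suppose instead that every atom $\varepsilon$ through $g$ has support disjoint from $F$. For $t\in\mathcal T$, (2.2) gives
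$$\pi_x(t)\varepsilon\pi_x(t^\dagger)=\pi_{x'}(t)\varepsilon\pi_{x'}(t^\dagger).$$
By Lemma 3.2(c), this matrix is zero or a common atom, and it has the same range as $\pi_x(t)\varepsilon$. Since $\delta_{sg}=\pi_x(u_s)\delta_g$ and $u_s\in\operatorname{span}\mathcal T$, these common atoms resolve $\delta_{sg}$. ∎

To find common atoms, we build configurations in which some pattern occurs only finitely often.

**Lemma 4.2.** *Let $x_0\in X$ and $L\geq1$. There are $x\in[x_0]_L$ and $g\in\Gamma$ such that $\delta_g$ is resolved by atoms common to all points of $X$ that agree with $x$ outside $\Gamma_L$.*

*Proof.* Take $U_*=[x_*]_c$ and $z$ from Lemma 2.4(b), and put $\kappa=2(L+m+c+1)$. The clopen set
$$U=\{y\in X:\Gamma_\kappa y\cap U_*=\varnothing\}$$
contains $z$. Lemma 2.5 gives a cylinder $W=[w]_{n_0}$ and $q\in I(B)\cap J_U$ such that $\pi_y(q)\delta_e=\delta_e$ for all $y\in W$.

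Let $N\subseteq\Gamma$ be maximal with pairwise distances greater than $\kappa$, so that $\Gamma_\kappa N=\Gamma$. Put $N'=N\setminus\Gamma_{n_0+c+m}$ and
$$\mathcal M=\{y\in W: hy\in U_*\text{ for all }h\in N'\}.$$
This set is nonempty by (SI). For a point of $X$, membership of $\mathcal M$ depends only on the coordinates in $\Gamma_{n_0}\cup\Gamma_cN$.

If $y\in\mathcal M$ and $hy\in U$, then $\Gamma_\kappa h$ misses $N'$, so $h$ lies in the finite set $\Gamma_\kappa(N\setminus N')$. By (2.3), there is one finite set $F$ that supports $\pi_y(q)$ for all $y\in\mathcal M$. Since $bq=qbq$ for $b\in B$, it also supports every element of $\pi_y(Bq)$.

We may therefore choose $y_1\in\mathcal M$ for which $k=\dim\pi_{y_1}(Bq)$ is as large as possible. The algebra $\pi_{y_1}(Bq)$ is spanned by its minimal idempotents $\varepsilon_1,\dots,\varepsilon_k$. Write $\varepsilon_i=\pi_{y_1}(q_i)$ with $q_i\in I(B)$ and $q_i\le q$. These idempotents sum to $\pi_{y_1}(q)$, so $\delta_e$ lies in the sum of their ranges.

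Choose $M\ge n_0$ such that the entries of each $\pi_y(q_i)$ in $F\times F$ depend only on $y|_{\Gamma_M}$. For $y\in\mathcal M\cap[y_1]_M$ we have $\pi_y(q_i)=\varepsilon_i$. By maximality of $k$, the $\varepsilon_i$ span $\pi_y(Bq)$, so they are minimal idempotents of $\pi_y(B)$. Thus they are atoms common to all points of $\mathcal M\cap[y_1]_M$, and they resolve $\delta_e$.

Choose $h$ at distance exactly $\kappa/2$ from a point of $N$, and so far from $e$ that $\Gamma_{L+m}h$ misses $\Gamma_M$. Then $d(h,N)=\kappa/2$, so $\Gamma_{L+m}h$ also misses $\Gamma_cN$. Hence every point of $X$ that agrees with $y_1$ outside $\Gamma_{L+m}h$ lies in $\mathcal M\cap[y_1]_M$. By (SI), one such point $y$ agrees with $h^{-1}x_0$ on $\Gamma_Lh$.

Put $x=hy$ and $g=h^{-1}$. By Lemma 3.2(d), the matrices $\varepsilon_i^g$ have the required properties. ∎

## 5. The uniqueness theorem

In this section we prove our main result.

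**Theorem 5.1.** *Let $K$ be a field, and let $\Gamma$ be an infinite finitely generated group with no nontrivial finite normal subgroup. Let $X$ be a strongly irreducible subshift of finite type over $\Gamma$ with more than one point. Then every algebraic Cartan subalgebra of $C(X,K)\rtimes\Gamma$ is locally conjugate to $C(X,K)$.*

The proof rests on three propositions. We find one tame point, show that all points are tame, and then build a link at each point.

**Proposition 5.2.** *The set $X_0$ is nonempty.*

*Proof.* Apply Lemma 4.1 to the cylinder $U_*$ of Lemma 2.4(b) to obtain $W$, $n$, $\rho$ and $\ell$. The clopen set $O=\{x:\Gamma_\ell x\cap U_*=\varnothing\}$ contains $z$, so it is nonempty.

We claim that the points having an atom supported in $\Gamma_\rho$ are dense in $O$. Let $[x_0]_L\subseteq O$ with $L\ge n$. Take $x\in[x_0]_L$ and $g$ from Lemma 4.2, and take $x'$ from Lemma 4.1(a). Then $\delta_g$ is resolved by atoms common to $x$ and $x'$. Apply Lemma 4.1(b) repeatedly along a path from $g$ to $e$. The second alternative fails at $e$, so the first holds at some stage. This proves the claim.

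Let $\mathcal E_x$ be the finite-dimensional space of matrices that are supported in $\Gamma_\rho$ and commute with $\pi_x(B)$. It is cut out by commutation with finitely many elements of $B$. So $\mathcal E_y\subseteq\mathcal E_x$ for all $y$ near $x$. Choosing $x\in O$ with $\dim\mathcal E_x$ minimal, we obtain a nonempty clopen set $C\subseteq O$ on which $\mathcal E_y$ is a constant space $\mathcal E$. By the claim, $\mathcal E$ contains a nonzero idempotent. Let $\eta$ be one of least rank.

For $y\in C$ and $b\in I(B)$, the idempotents $\pi_y(b)\eta=\eta\pi_y(b)\eta$ and $\pi_y(1-b)\eta$ lie in $\mathcal E$ and sum to $\eta$. So one of them is zero. Hence $\pi_y(B)$ acts on $\eta$ by scalars on both sides, and every idempotent below $\eta$ lies in $\mathcal E$. It follows that $\eta$ has rank one.

By Lemma 2.4(a), we may shrink $C$ so that $C\cap g^{-1}C=\varnothing$ for all $g\in\Gamma_{2\rho}\setminus\{e\}$. For $g\notin\Gamma_{2\rho}$, the supports of $\eta$ and $\eta^g$ are disjoint. Lemma 3.5 now gives $C\subseteq X_0$. ∎

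**Proposition 5.3.** *Every point of $X$ is tame.*

*Proof.* Suppose that $x_0\notin X_0$. By Proposition 5.2, there are a cylinder $U\subseteq X_0$ and a residual set $U^\circ\subseteq U$ such that $\delta_e$ is resolved by finitely many atoms common to all points of $U^\circ$. Since $X_0$ is invariant, the orbit of $x_0$ misses $U$.

Apply Lemma 4.1 to $U$ to obtain $W$, $n$, $\rho$ and $\ell$. Choose $x_0'\in W$ that agrees with $x_0$ outside $\Gamma_n$. Then $x_0'$ is tame, because $W\subseteq\Gamma U$.

Fix a geodesic ray $e=\gamma_0,\gamma_1,\dots$ in $\Gamma$, and put $g=\gamma_\rho$. Let $\eta_1,\dots,\eta_k$ be distinct stable atoms at $x_0'$ such that $\delta_g$ lies in the sum of their ranges and each $\eta_j\delta_g$ is nonzero.

Choose $L\ge n+2m$ so large that $C=[x_0]_L$ and $C'=[x_0']_L$ satisfy the following:

* $\Gamma_\ell C\cap U=\varnothing$ and $C'\subseteq W$;
* the $\eta_j$ are atoms at every point of a residual set $C'^\circ\subseteq C'$.

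For $x\in C$, let $x'$ agree with $x_0'$ on $\Gamma_n$ and with $x$ elsewhere. A ball of radius $m$ either lies in $\Gamma_L$ or misses $\Gamma_n$. So (FT) shows that $x'\in X$, and that $x\mapsto x'$ is a homeomorphism of $C$ onto $C'$.

By (SI), the set of $x\in C$ such that $\gamma_ix$ and $\gamma_ix'$ both lie in $U$ for some $i>\rho$ is open and dense in $C$. Removing a meagre set, we obtain a residual set $C^\circ\subseteq C$ such that each $x\in C^\circ$ satisfies $x'\in C'^\circ$ and $\gamma_ix,\gamma_ix'\in U^\circ$ for some $i>\rho$.

Fix such $x$ and $i$. By Lemma 3.2(d), the vector $\delta_{\gamma_i}$ is resolved by atoms common to $x$ and $x'$. If $j>\rho$, then an atom through $\gamma_j$ cannot be supported in $\Gamma_\rho$. So Lemma 4.1(b) carries us from $\gamma_i$ down the ray to $\gamma_\rho=g$, and $\delta_g$ is resolved by common atoms. The atoms at $x'$ through $g$ are $\eta_1,\dots,\eta_k$. Hence these are also atoms at $x$.

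This holds for every $x\in C^\circ$, so the $\eta_j$ are stable atoms at $x_0$. By Lemma 3.4, $x_0$ is tame, which is a contradiction. ∎

**Proposition 5.4.** *For each $x_0\in X$ there are a clopen neighbourhood $C$ of $x_0$ and a link $(v,v')$ from $D$ to $B$ with $v'v=1_C$.*

*Proof.* By Proposition 5.3 and compactness, there are an integer $\rho$ and a residual set $X^\circ$ such that, at each $x\in X^\circ$, the vector $\delta_e$ is resolved by atoms supported in $\Gamma_\rho$. Intersecting its translates, we may assume that $X^\circ$ is invariant. Then, at each $x\in X^\circ$, every $\delta_g$ is resolved by atoms supported in $\Gamma_\rho g$. Every atom has a nonzero column, so every atom at a point of $X^\circ$ has support of diameter at most $2\rho$.

Let $\eta$ be a stable atom at $x_0$, and let $C$ be a clopen neighbourhood of $x_0$ on a residual subset of which $\eta$ is an atom. The commutator $[\pi_x(b),\eta]$ is locally constant in $x$. So $\eta$ commutes with $\pi_x(B)$ for all $x\in C$, which is condition (i) of Lemma 3.5.

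Let $\Lambda=\{g:\eta^g=\eta\}$. This group acts freely on $\operatorname{supp}\eta$, so it is finite. Suppose that $g\notin\Lambda$ and $C\cap g^{-1}C\neq\varnothing$. Then $\eta$ and $\eta^g$ are distinct atoms at some point of this open set, so $\eta^g\eta=0$.

We claim that no nontrivial element of $\Lambda$ fixes $x_0$. Suppose that $\gamma\in\Lambda$ fixes $x_0$. For a normaliser $t$, put $\eta_t=\pi_{x_0}(t)\eta\pi_{x_0}(t^\dagger)$. This matrix is unchanged when $x_0$ is replaced by a nearby point. So Lemma 3.2(c) shows that its support has diameter at most $2\rho$. By (2.1), we also have $\eta_t^\gamma=\eta_t$.

Fix $g\in\Gamma$. For a suitable $h$, the $g$th row of $\pi_{x_0}(u_h)\eta$ is nonzero. Since normalisers span $A$, the same is true of $\pi_{x_0}(t)\eta=\eta_t\pi_{x_0}(t)$ for some normaliser $t$. Hence $g\in\operatorname{supp}\eta_t$, and so $g\gamma\in\operatorname{supp}\eta_t$. This gives
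$$|g\gamma g^{-1}|=d(g\gamma,g)\le2\rho.$$
Thus $\gamma$ has finite order and finitely many conjugates, so $\gamma=e$. This proves the claim.

We may now shrink $C$ so that $C\cap g^{-1}C=\varnothing$ for all $g\in\Lambda\setminus\{e\}$. Then condition (ii) of Lemma 3.5 holds as well, and that lemma gives the link. ∎

*Proof of Theorem 5.1.* Cover $X$ by finitely many of the sets $C$ from Proposition 5.4. Their characteristic functions generate $A$ as an ideal, so Lemma 2.3 applies. ∎

## 6. Recovering a groupoid from its algebra

In this section we combine Theorem 5.1 with the reconstruction theorem of [2]. The standing assumptions on $K$, $\Gamma$ and $X$ remain in force.

Given clopen sets $P_1,\dots,P_k\subseteq X$, put $Z=\bigsqcup_jP_j\times\{j\}$. Let $G_Z$ be the groupoid with unit space $Z$ whose arrows from $(x,j)$ to $(y,i)$ are the elements $g\in\Gamma$ with $gx=y$. It is a reduction of the product of $\Gamma\ltimes X$ with the full equivalence relation on $k$ points. It is effective, and it is equivalent to $\Gamma\ltimes X$ if every orbit meets some $P_j$.

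**Corollary 6.1.** *Let $\Sigma$ be a discrete twist over an effective ample Hausdorff groupoid $H$, and suppose that $A_K(H;\Sigma)\cong C(X,K)\rtimes\Gamma$. Then the twist is trivial, and $H$ is isomorphic to a groupoid $G_Z$ that is equivalent to $\Gamma\ltimes X$.*

*Proof.* Let $B\subseteq A$ be the image of the diagonal subalgebra. Take links $(v_j,v_j')$ from Theorem 5.1, and write $v_j'v_j=1_{P_j}$. Since $1=\sum_jv_j1_{P_j}v_j'$, every orbit meets some $P_j$.

Put $p=\operatorname{diag}(1_{P_j})$. The map $a\mapsto(v_i'av_j)_{i,j}$ is an isomorphism of $A$ onto $pM_k(A)p=A_K(G_Z)$, with inverse $(a_{ij})\mapsto\sum v_ia_{ij}v_j'$. It carries $B$ onto $\bigoplus_jD1_{P_j}=C(Z,K)$. By [2, Corollary 8.11], a diagonal-preserving isomorphism between twisted Steinberg algebras of effective groupoids implies that the twists are isomorphic. ∎

**Lemma 6.2.** *Let $B$ and $D$ be locally conjugate algebraic Cartan subalgebras of an algebra. Two characters of the algebra agree on $B$ if and only if they agree on $D$.*

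*Proof.* A character $\tau$ satisfies $\tau(v_jfv_j')=\tau(fv_j'v_j)$ for $f\in D$. So $\tau|_D$ determines $\tau|_B$, and the converse holds by symmetry. ∎

For the next result we use continuous cocycle superrigidity, due to Chung and Jiang [9] and, for torsion groups, to Cohen [10]. It says the following. If $\Gamma$ is finitely generated and one-ended and $\Lambda$ is a countable discrete group, then every continuous cocycle $c\colon\Gamma\times\Omega^\Gamma\to\Lambda$ has the form $c(g,x)=\beta(gx)\theta(g)\beta(x)^{-1}$, with $\theta$ a homomorphism and $\beta$ continuous.

**Corollary 6.3.** *Let a group $\Lambda$ act topologically freely on a compact totally disconnected Hausdorff space $Y$, and let $\Psi\colon C(Y,K)\rtimes\Lambda\to C(X,K)\rtimes\Gamma$ be an isomorphism of algebras.*

(a) *The two actions have the same number of fixed points. If they have a fixed point, then $\Lambda\cong\Gamma$.*

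(b) *Suppose that $X$ is a full shift and $\Gamma$ is one-ended. Then there are an isomorphism $\theta\colon\Gamma\to\Lambda$ and a homeomorphism $\phi\colon X\to Y$ with $\phi(gx)=\theta(g)\phi(x)$. Moreover, $\Psi(C(Y,K))=wC(X,K)w^{-1}$ for an invertible element $w$.*

*Proof.* The restrictions to $D$ of characters of $A$ are exactly the evaluations at fixed points, and likewise for $Y$. So Lemma 6.2 gives the first claim of (a).

Keep the notation of Corollary 6.1, and identify $\Lambda\ltimes Y$ with $G_Z$. Let $x_0\in X$ be a fixed point, and let $\tau$ be the character with $\tau(f)=f(x_0)$ and $\tau(u_g)=1$. The scalars $1_{P_j}(x_0)=\tau(v_jv_j')$ are orthogonal idempotents with sum $1$. So exactly one point $y_0$ of $Z$ lies over $x_0$. Its orbit is a single point and its isotropy group is $\Gamma$. In $\Lambda\ltimes Y$, the isotropy group of a one-point orbit is $\Lambda$. This proves (a).

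For (b), choose locally constant functions $\alpha$ and $j$ on $X$ with $\alpha(x)x\in P_{j(x)}$, and put $\phi(x)=(\alpha(x)x,j(x))$. Send the arrow $(g,x)$ to the arrow $\alpha(gx)g\alpha(x)^{-1}$ from $\phi(x)$ to $\phi(gx)$. This is a continuous, fully faithful and essentially surjective functor $\Gamma\ltimes X\to\Lambda\ltimes Y$. It has the form $(g,x)\mapsto(c(g,x),\phi(x))$ for a continuous cocycle $c$.

Write $c(g,x)=\beta(gx)\theta(g)\beta(x)^{-1}$, and replace $\phi(x)$ by $\beta(x)^{-1}\phi(x)$. This only changes the locally constant functions $\alpha$ and $j$, and the functor becomes $(g,x)\mapsto(\theta(g),\phi(x))$. Full faithfulness at a fixed point shows that $\theta$ is bijective. Fullness then shows that $\phi$ is injective. The image of $\phi$ is $\Lambda$-invariant and meets every orbit, so $\phi$ is surjective.

Finally, partition $X$ into clopen sets $X_l$ on which $\alpha$ and $j$ take constant values $\alpha_l$ and $j_l$. Since $\phi$ is bijective, the sets $\alpha_lX_l$ with $j_l=j$ partition $P_j$. Hence $w=\sum_lv_{j_l}u_{\alpha_l}1_{X_l}$ has inverse $\sum_l1_{X_l}u_{\alpha_l}^{-1}v_{j_l}'$, and $wDw^{-1}=\bigoplus_jv_jDv_j'=\Psi(C(Y,K))$. ∎

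**Corollary 6.4.** *Let $F$ and $F'$ be nontrivial finite abelian groups whose group algebras over $K$ are products of copies of $K$. Let $\Gamma$ be an infinite finitely generated group with no nontrivial finite normal subgroup, and let $\Lambda$ be any group. Then*
$$K[F\wr\Gamma]\cong K[F'\wr\Lambda]\quad\Longleftrightarrow\quad|F|=|F'|\ \text{ and }\ \Gamma\cong\Lambda.$$

*Proof.* The Fourier transform identifies $K[F\wr\Gamma]$ with $C(\Omega^\Gamma,K)\rtimes\Gamma$, where $|\Omega|=|F|$, and similarly for $F'\wr\Lambda$. This gives the reverse implication. For the forward implication, $\Lambda$ must be infinite, so its full shift is topologically free. The two full shifts have $|F|$ and $|F'|$ fixed points. Now apply Corollary 6.3(a). ∎

## 7. Examples

In this section we indicate the range of Theorem 5.1, and show that some restriction is needed on both the group and the dynamics.

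**Example 7.1.** Every nontrivial finitely generated torsion-free group satisfies the hypothesis on $\Gamma$. So does every nontrivial finitely generated group whose nontrivial conjugacy classes are infinite.

A subshift of finite type is strongly irreducible if it has a *safe symbol*, meaning a symbol that may replace any coordinate of any point. Such a subshift also has a fixed point, so Corollary 6.3(a) recovers the group. Examples are the full shifts and the hard-core shift of independent sets in a Cayley graph. Over $\mathbb Z$, every mixing shift of finite type is strongly irreducible.

**Example 7.2.** The condition on finite normal subgroups cannot be dropped. Suppose that $\operatorname{char}K\ne2$. Let $\Gamma=\Gamma'\times\langle\sigma\rangle$, where $\Gamma'$ is infinite and finitely generated and $\sigma$ has order two, and let $X=\{0,1\}^\Gamma$. Write $D^\pm=\{f\in D:f\circ\sigma=\pm f\}$, and put
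$$B=D^+\oplus u_\sigma D^+.$$
This algebra is commutative, and it is spanned by the idempotents $1_Q(1\pm u_\sigma)/2$ with $Q$ clopen and $\sigma$-invariant.

If $\sum_gu_ga_g$ commutes with $D^+$, then $a_g$ is supported on $\{x:gx\in\{x,\sigma x\}\}$. This set has empty interior unless $g\in\langle\sigma\rangle$. Commutation with $u_\sigma$ then forces $a_e,a_\sigma\in D^+$. So $B$ is maximal commutative.

The elements $u_g$ normalise $B$. So do the functions $1_Q-1_{\sigma Q}$ with $Q\cap\sigma Q=\varnothing$, and these span $D^-$. Hence normalisers span $A$.

Let $f^+$ denote the component of $f$ in $D^+$. Then $\sum_gu_ga_g\mapsto a_e^++u_\sigma a_\sigma^+$ is a conditional expectation onto $B$. To see that it is faithful, suppose that $a_g\neq0$. If $a_g^+\ne0$, multiply on the left by $u_g^{-1}$. Otherwise multiply by $(1_Q-1_{\sigma Q})u_g^{-1}$, where $Q$ is a nonempty level set of $a_g$ with nonzero value. Thus $B$ is an algebraic Cartan subalgebra.

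Consider the two characters of $A$ that evaluate functions at the constant point $0$, send $u_g$ to $1$ for $g\in\Gamma'$, and send $u_\sigma$ to $\pm1$. They agree on $D$ but not on $B$. By Lemma 6.2, $B$ is not locally conjugate to $D$.

**Example 7.3.** Uniqueness up to local conjugacy fails for general effective groupoids. Let $L$ be the Leavitt algebra with generators $s_1,s_2,s_1^*,s_2^*$, and let $D$ be its diagonal subalgebra [16]. The assignments
$$s_1\mapsto s_1+s_2,\qquad s_2\mapsto s_2,\qquad s_1^*\mapsto s_1^*,\qquad s_2^*\mapsto s_2^*-s_1^*$$
define an automorphism of $L$. Let $B$ be the image of $D$.

In the representation of $L$ on the span of the infinite words in $\{1,2\}$, the algebra $D$ acts diagonally. If $B=\bigoplus_jv_jDv_j'$, then $B\zeta$ would be finite-dimensional for every vector $\zeta$. But for $\zeta=111\cdots$, the vectors
$$(s_1+s_2)^n(s_1^*)^n\zeta=(s_1+s_2)^n\zeta,\qquad n\geq0,$$
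lie in $B\zeta$ and are linearly independent. So $B$ is not locally conjugate to $D$.
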